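\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\HC}{\mathcal{H}^{\gamma}_{\infty}}

\title{A short proof of the uniform Furstenberg sumset theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y\subseteq[0,1]$ be closed sets invariant under $\times r$ and $\times s$,
where $\log r/\log s$ is irrational. Glasscock, Moreira and Richter proved that, for
$\gamma<\min(1,\dimh X+\dimh Y)$, the $\gamma$-dimensional Hausdorff content of
$\lambda X+\eta Y$ is bounded away from zero as $\lambda,\eta$ range over a compact
subset of $\R\setminus\{0\}$. This is a uniform form of Furstenberg's sumset
conjecture. We give a short self-contained proof. Every invariant set carries a
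measure that is dominated by a sum of rescaled copies of itself. For such measures,
Cauchy--Schwarz reduces the theorem to counting pairs of lattice points at one
scale, on average over the slope.
\end{abstract}

\section{Introduction}

Write $\lfloor x\rfloor$ and $\{x\}$ for the integer and fractional parts of $x$.
A set $X\subseteq[0,1]$ is \emph{$\times r$-invariant} if it is closed and
$\{rx\}\in X$ for all $x\in X$. For $\gamma>0$, the \emph{Hausdorff content}
$\HC(E)$ of $E\subseteq\R$ is the infimum of $\sum_i|J_i|^\gamma$ over all countable
covers of $E$ by open intervals $J_i$.

\begin{theorem}
Let $r,s\ge2$ be integers with $\log r/\log s$ irrational. Let $X,Y\subseteq[0,1]$
be nonempty and $\times r$- and $\times s$-invariant, respectively, and let
$0<\gamma<\min(1,\dimh X+\dimh Y)$. There is $c>0$ such that, for all nonzero
$\lambda,\eta\in\R$,
\[
 \HC(\lambda X+\eta Y)\ \ge\
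 c\,\min(|\lambda|,|\eta|)\,\max(|\lambda|,|\eta|)^{\gamma-1}.
\]
In particular, $\inf_{\lambda,\eta\in I}\HC(\lambda X+\eta Y)>0$ for every compact
$I\subseteq\R\setminus\{0\}$.
\end{theorem}

The last assertion is Theorem~A of Glasscock, Moreira and Richter \cite{GMR}.

\paragraph{Previous results.}
Furstenberg conjectured that $\dimh(X+Y)=\min(1,\dimh X+\dimh Y)$. Peres and
Shmerkin \cite{PSh} proved this for self-similar sets. Nazarov, Peres and Shmerkin
\cite{NPS} proved the analogous formula for the correlation dimension of
convolutions of self-similar Cantor measures. Hochman and Shmerkin \cite{HS} proved
the full conjecture, and a version for invariant measures, using CP-processes and
local entropy averages. The conjecture also follows from the deeper intersection
theorem of Shmerkin \cite{Sh} and Wu \cite{Wu}, of which Austin \cite{Au} gave
another proof.

The uniform bound on Hausdorff content is due to \cite{GMR}. It can also be deduced
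from Shmerkin's $L^q$ theorem \cite{Sh}, which rests on an inverse theorem from
additive combinatorics; see \cite{GMR2}. The simplest complete proof known to me,
of either the uniform bound or the conjecture, is the combinatorial one in
\cite{GMR}; compare the survey \cite[\S3.2]{ICM}. That proof needs:
\begin{itemize}
\item a discrete Marstrand theorem valid simultaneously for all large subsets of a
set, with a covering bound for the exceptional directions \cite[\S3]{GMR};
\item a subtree regularity theorem \cite[\S4]{GMR};
\item for each slope and each depth, a tree that is thinned twice and then given a
measure \cite[\S5]{GMR};
\item the equality of Hausdorff and box dimension for invariant sets, the dimension
formula for products, and equidistribution of irrational rotations.
\end{itemize}

\paragraph{What is new.}
The contribution of this paper is the proof. Of the ingredients just listed it keeps
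only equidistribution. In place of the projection theorem it computes the mean of
one counting function (Lemma~\ref{lem:mean}). In place of the trees it uses one
fixed measure on $X\times Y$ (Lemma~\ref{lem:measure}) and one application of
Cauchy--Schwarz (Lemma~\ref{lem:step}). No exceptional sets of directions or of
points appear.

The idea of iterating an $L^2$ estimate along an irrational rotation comes from
\cite{NPS}, which builds on Peres and Solomyak \cite{PSo}. There, exact
self-similarity is used in both directions, to bound measures by counts of cylinders
and counts of cylinders by measures. This produces a subadditive cocycle, to which
the ergodic theorems of Kingman and Furman are applied. Our observation is that if
the count is estimated directly, then only an \emph{upper} self-similarity
inequality is needed, and \emph{every} invariant set carries a measure satisfying
it. The subadditive ergodic theorems also become unnecessary.

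The measure is built by Patterson's averaging method \cite{Pa}; see Denker and
Urba\'nski \cite{DU} for its use with expanding maps. The computation in
Lemma~\ref{lem:mean} is a discrete form of Kaufman's proof \cite{Ka} of Marstrand's
theorem, and it is also a step in the projection estimates of \cite{PSh,GMR}.

\paragraph{What is assumed.}
Besides basic measure theory and Fekete's lemma on subadditive sequences, we use
only Weyl's theorem: if $\xi$ is irrational and $h$ is a step function on $[0,1)$,
then
\begin{equation}\label{eq:weyl}
 \frac1n\sum_{j=1}^n h(\{\theta+j\xi\})\longrightarrow\int_0^1h
 \qquad\text{uniformly in }\theta\in\R .
\end{equation}
(For trigonometric polynomials, sum a geometric series. Then squeeze $h$ between two
trigonometric polynomials with nearly equal integrals.)

\section{Proof of the theorem}

\subsection{A measure on an invariant set}

For $n\ge0$ let $A_n\subseteq\{0,1,\dots,r^n\}$ be the set of integers
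$\lfloor r^nx\rfloor$ with $x\in X$. For $x\in X$ and $m,n\ge0$ we have
$\{r^mx\}\in X$ and
$\lfloor r^{m+n}x\rfloor=r^n\lfloor r^mx\rfloor+\lfloor r^n\{r^mx\}\rfloor$. Hence
\begin{equation}\label{eq:digits}
 \text{on division by $r^n$, each element of $A_{m+n}$ has quotient in $A_m$ and
 remainder in $A_n$.}
\end{equation}
In particular $|A_{m+n}|\le|A_m|\,|A_n|$. By Fekete's lemma there is
$\alpha\in[0,1]$ with
\begin{equation}\label{eq:size}
 r^{\alpha n}\le|A_n|\le r^{(\alpha+o(1))n}.
\end{equation}
Since $X$ is covered by $|A_n|$ intervals of length $r^{-n}$, we have
$\alpha\ge\dimh X$.

\begin{lemma}\label{lem:measure}
There is a Borel probability measure $\mu$ on $X$ such that, for all $m\ge0$ and all
Borel functions $g\ge0$ on $\R$,
\[
 \int g\,d\mu\ \le\
 r^{-\alpha m}\sum_{a\in A_m}\int g\Big(\frac{a+x}{r^m}\Big)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Let $\omega_n$ be the measure giving mass $r^{-\alpha n}$ to each point $a/r^n$ with
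$a\in A_n$. By \eqref{eq:size}, the total mass $Z_N$ of $\sum_{n<N}\omega_n$ is at
least $N$. Let $\mu$ be a subsequential weak limit of the probability measures
$\mu_N=Z_N^{-1}\sum_{n<N}\omega_n$ on $[0,1]$. Since $\omega_n$ is supported within
distance $r^{-n}$ of the closed set $X$, and $Z_N\to\infty$, the measure $\mu$ is
supported on $X$.

It suffices to prove the inequality for continuous $g\ge0$. Put
$g^*(x)=r^{-\alpha m}\sum_{a\in A_m}g((a+x)/r^m)$. By \eqref{eq:digits},
$\int g\,d\omega_{m+n}\le\int g^*\,d\omega_n$. Summing over $n<N$ gives
\[
 \int g\,d\mu_N\le\int g^*\,d\mu_N+\frac1{Z_N}\sum_{n<m}\int g\,d\omega_n .
\]
Let $N\to\infty$ along the subsequence.
\end{proof}

Define $B_n$, $\beta$, $\nu$ from $(Y,s)$ as $A_n$, $\alpha$, $\mu$ were defined
from $(X,r)$. Put
\[
 d=\alpha+\beta,\qquad D=\min(1,d),\qquad \eps=(D-\gamma)/6>0 .
\]
Let $\sigma_t$ be the image of $\mu\times\nu$ under $(x,y)\mapsto x+ty$. It is a
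probability measure on $X+tY$. Until the last step we consider only slopes in
$S=\{t\in\R:1\le|t|<s\}$.

\subsection{Passing from one scale to the next}

Let $m\ge1$ be an integer, to be chosen in \S\ref{sec:end}, and put
\[
 R=r^m,\qquad l=\lfloor\log_sR\rfloor,\qquad
 P=A_m\times(B_l\cup B_{l+1})\subseteq[0,sR]^2 .
\]
If $t\in S$, then $s^l\le|t|R<s^{l+2}$. So there is a unique $k\in\{l,l+1\}$ for
which $\Phi t:=tR/s^k$ lies in $S$. The map $\Phi\colon S\to S$ is an irrational
rotation in logarithmic coordinates:
\begin{equation}\label{eq:rot}
 \log_s|\Phi t|=\{\log_s|t|+m\log_sr\}.
\end{equation}

We count the pairs of points of $P$ whose projections nearly coincide:
\[
 G(t)=s^2R^{-2d}\cdot
 \#\big\{((a,b),(a',b'))\in P^2:\ |a-a'+t(b-b')|\le s+2\big\}.
\]
Each pair is counted for an interval of values of $t$, so $G$ is a step function.
Exchanging $b$ and $b'$ shows that $G(-t)=G(t)$.

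We measure the concentration of $\sigma_t$ at scale $\delta>0$ by
\begin{equation}\label{eq:Q}
 Q(t,\delta)=\frac1\delta\int_\R\sigma_t([w,w+\delta])^2\,dw
 =\iint\max\Big(0,\,1-\frac{|z-z'|}{\delta}\Big)\,d\sigma_t(z)\,d\sigma_t(z').
\end{equation}
The second equality is Fubini's theorem. It shows that $Q\le1$.

\begin{lemma}\label{lem:step}
For $t\in S$ and $0<\delta\le1$ we have
$Q(t,\delta/R)\le G(\Phi t)\,Q(\Phi t,\delta)$.
\end{lemma}

\begin{proof}
Write $u=\Phi t=tR/s^k$ and $f(w)=\sigma_u([w,w+\delta])$. Apply
Lemma~\ref{lem:measure} to $\mu$ at level $m$ and to $\nu$ at level $k$. Since
\[
 \frac{a+x}{R}+t\,\frac{b+y}{s^k}=\frac{(a+ub)+(x+uy)}{R},
\]
we obtain, for every $w\in\R$,
\[
 \sigma_t\Big(\Big[\frac wR,\frac{w+\delta}R\Big]\Big)
 \le R^{-\alpha}s^{-\beta k}\sum_{(a,b)\in A_m\times B_k}f(w-a-ub)
 \le sR^{-d}\sum_{(a,b)\in P}f(w-a-ub).
\]
The last step uses $s^k\ge R/s$ and $\beta\le1$. Now square both sides and integrate
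in $w$. The left side gives $\delta\,Q(t,\delta/R)$. On the right, $f$ vanishes
outside an interval of length $1+|u|+\delta\le s+2$. So the term
\[
 \int f(w-a-ub)\,f(w-a'-ub')\,dw
\]
is zero unless $|a-a'+u(b-b')|\le s+2$. By Cauchy--Schwarz it is always at most
$\int f^2=\delta\,Q(u,\delta)$. Hence the right side gives at most
$G(u)\,\delta\,Q(u,\delta)$.
\end{proof}

\subsection{The mean of $G$}

The implied constants in the notation $\ll$ may depend on $r,s,X,Y,\gamma$, but not
on $m$.

\begin{lemma}\label{lem:mean}
$\displaystyle\int_0^1G(s^\theta)\,d\theta\ll R^{-\gamma-2\eps}$.
\end{lemma}

\begin{proof}
First, an interval of length $L\ge1$ contains $\ll L^{\alpha+\eps}$ points of $A_m$.
To see this, choose $n$ with $r^{n-1}\le L<r^n$. If $n\le m$, these points have
distinct remainders modulo $r^n$, so by \eqref{eq:digits} there are at most $|A_n|$
of them. If $n>m$, there are at most $|A_m|$. In both cases \eqref{eq:size} gives
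the claim. The same argument applies to $B_l$ and $B_{l+1}$, with $\beta$ in place
of $\alpha$. Thus a disc of radius $L\ge1$ contains $\ll L^{d+2\eps}$ points of $P$.
In particular $|P|\ll R^{d+2\eps}$.

Next let $p,p'\in P$ and write $p-p'=(i,j)$. The set of $t\in[1,s]$ with
$|i+tj|\le s+2$ has length $\ll1/(1+|j|)$, and it is empty unless
$|i|\le s|j|+s+2$. Its length is therefore $\ll1/(1+|p-p'|)$. Group the pairs
according to the power of two $L$ with $L\le1+|p-p'|<2L$, noting that
$1\le L\ll R$. We get
\[
 \int_0^1G(s^\theta)\,d\theta\ll\int_1^sG(t)\,dt
 \ll R^{-2d}\sum_{p,p'\in P}\frac1{1+|p-p'|}
 \ll R^{-2d}\,|P|\sum_L L^{d+2\eps-1}.
\]
Since $D\le1$ and $d+2\eps-D\ge2\eps$, the last sum is at most
$\sum_LL^{d+2\eps-D}\ll R^{d+2\eps-D}$. The total is
$\ll R^{4\eps-D}=R^{-\gamma-2\eps}$.
\end{proof}

\subsection{Conclusion}\label{sec:end}

By Lemma~\ref{lem:mean} we can fix $m$ so large that
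$\int_0^1G(s^\theta)\,d\theta<R^{-\gamma-\eps}$. Since $G$ is even, \eqref{eq:rot}
and \eqref{eq:weyl} give an $n_0$ such that
$\frac1n\sum_{j=1}^nG(\Phi^jt)\le R^{-\gamma-\eps}$ for all $n\ge n_0$ and all
$t\in S$. Apply Lemma~\ref{lem:step} $n$ times, then use $Q\le1$ and the inequality
of arithmetic and geometric means:
\[
 Q(t,R^{-n})\le\prod_{j=1}^nG(\Phi^jt)
 \le\Big(\frac1n\sum_{j=1}^nG(\Phi^jt)\Big)^n\le R^{-(\gamma+\eps)n}
 \qquad(n\ge n_0,\ t\in S).
\]
By \eqref{eq:Q}, the pairs $(z,z')$ with $|z-z'|\le R^{-n}/2$ therefore have
$\sigma_t\times\sigma_t$-measure at most $2R^{-(\gamma+\eps)n}$ when $n\ge n_0$. So
the diagonal has measure zero, and splitting into the ranges
$R^{-n-1}/2<|z-z'|\le R^{-n}/2$ gives
\[
 \iint\frac{d\sigma_t(z)\,d\sigma_t(z')}{|z-z'|^\gamma}
 \le(2R^{n_0})^\gamma+2(2R)^\gamma\sum_{n\ge n_0}R^{-\eps n}=:M<\infty
 \qquad(t\in S).
\]

Let intervals $J_1,J_2,\dots$ cover $X+tY$, where $t\in S$. The sets
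$U_i=J_i\setminus\bigcup_{j<i}J_j$ are disjoint, and $|z-z'|\le|J_i|$ on
$U_i\times U_i$. By Cauchy--Schwarz,
\[
 1=\Big(\sum_i\sigma_t(U_i)\Big)^2
 \le\sum_i\frac{\sigma_t(U_i)^2}{|J_i|^\gamma}\cdot\sum_i|J_i|^\gamma
 \le M\sum_i|J_i|^\gamma .
\]
Thus $\HC(X+tY)\ge1/M$ for every $t\in S$.

Finally, suppose that $0<|\eta|\le|\lambda|$. Put $t=\eta/\lambda$ and choose
$k\ge0$ with $s^kt\in S$. Invariance gives $s^kY\subseteq B_k+Y$. So $X+s^ktY$ is
covered by $|B_k|$ translates of $X+tY$, and $|B_k|\le2s^k\le2s/|t|$. As content is
subadditive and translation invariant,
\[
 \HC(\lambda X+\eta Y)=|\lambda|^\gamma\,\HC(X+tY)
 \ge\frac{|\lambda|^\gamma\,|t|}{2s}\,\HC(X+s^ktY)
 \ge\frac{|\eta|\,|\lambda|^{\gamma-1}}{2sM}.
\]
The case $|\lambda|\le|\eta|$ follows by exchanging the roles of $(X,r)$ and
$(Y,s)$. This proves the theorem. \qed

\section{Two remarks}

\paragraph{The dimension formula.}
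The proof used only the trivial bounds $\alpha\ge\dimh X$ and $\beta\ge\dimh Y$.
Equality, which is due to Furstenberg \cite[Proposition~III.1]{Fu}, follows from
Lemma~\ref{lem:measure}. Indeed, if $g$ is the indicator of an interval $J$ of
length at most $r^{-m}$, then at most three terms of the sum in that lemma are
nonzero. So $\mu(J)\le3r^{-\alpha m}$, and $\dimh X\ge\alpha$ by the mass
distribution principle. By \eqref{eq:size} and its analogue for $Y$, the set
$\lambda X+\eta Y$ is covered by $\delta^{-d-o(1)}$ intervals of length $\delta$ as
$\delta\to0$. Together with the theorem, this gives Furstenberg's sumset conjecture:
\[
 \dimh(\lambda X+\eta Y)=\min(1,\dimh X+\dimh Y)\qquad(\lambda,\eta\ne0).
\]

\paragraph{The constant.}
Choose $K$ with $|A_n|\le Kr^{(\alpha+\eps)n}$ and $|B_n|\le Ks^{(\beta+\eps)n}$ for
all $n$. The implied constant in Lemma~\ref{lem:mean}, and hence $m$, can be chosen
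in terms of $r,s,\gamma,d,K$ alone. For a given $m$ there are only finitely many
possible sets $P$, so the same is true of $n_0$, $M$ and $c$. Thus the bound is also
uniform in $X$ and $Y$, as in \cite[Remark~5.1]{GMR}. The Hausdorff content of
$X\times Y$, which is a further parameter there, does not enter.

\end{document}
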